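\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Degree bounds for toric ideals]{Sharp degree bounds for the equations
of self-dual and related toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

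\begin{abstract}
Sturmfels conjectured that the ideal of a projective toric variety of degree
$e$ is generated in degree at most $e$. The Eisenbud-Goto conjecture predicts
the bound $e-c+1$, where $c$ is the codimension. We prove the stronger bound
whenever no vector of the Gale diagram is both primitive and alone on its
line. This covers all self-dual toric varieties, and in particular all
Lawrence toric varieties. We prove the weaker bound for all Cayley
configurations of collinear sets. In both cases the dimension and the
codimension are arbitrary, and the bound holds for the whole Graver basis. We
do not settle the general conjecture.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\cA=\{a_1,\dots,a_N\}$ be a set of distinct vectors that generate $\Z^d$
and lie on an affine hyperplane missing the origin. Let $L\subset\Z^N$ be the
lattice of relations among them. Over any field $k$, the toric ideal
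\[
I_\cA=(x^{\ell^+}-x^{\ell^-} : \ell\in L)\subset k[x_1,\dots,x_N]
\]
defines a nondegenerate variety $X_\cA\subset\PP^{N-1}$. Its codimension is
$c=\rank L$, which we assume to be positive, and its degree $e$ is the
normalized volume of the convex hull of $\cA$. The binomial attached to $\ell$
has degree $\frac12\|\ell\|_1$.

A nonzero vector $\ell$ in a lattice of relations is a {\em Graver element} if
$0$ and $\ell$ are the only lattice vectors $m$ such that each $m_i$ lies
between $0$ and $\ell_i$. The corresponding binomials form the {\em Graver
basis}. It contains every reduced Gr\"obner basis of $I_\cA$, so it generates
$I_\cA$ (see \cite[Chapter 4]{St1}).

This note is concerned with the following problem. The first assertion is due
to Sturmfels \cite{St2}. The second is a consequence of the toric case of the
conjecture of Eisenbud and Goto \cite{EG}.

\begin{conjecture}\label{conj}
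The ideal $I_\cA$ is generated in degree at most $e$, and even in degree at
most $e-c+1$.
\end{conjecture}

The Eisenbud-Goto conjecture fails for general varieties \cite{MP}, already
for surfaces \cite{HK}. For toric varieties even the first assertion is
recorded as open in \cite[Conjecture 2.1]{HK}. Conjecture \ref{conj} is known
for curves \cite{GLP}, in codimension two \cite{PS}, and for several classes
of simplicial toric varieties \cite{HH}, \cite{HS}. Weaker bounds for all
toric ideals are given in \cite{St2} and \cite{CH}.

We fall short of a proof of the general conjecture, and we make no claim about
higher syzygies. We establish it for two families of arbitrary dimension and
codimension. To describe the first, let $g_i\in L^*=\Hom(L,\Z)$ be the $i$-th
coordinate function on $L$. The vectors $g_1,\dots,g_N$ form the {\em Gale
diagram} of $\cA$. They generate $L^*$ and their sum is zero. We call $g_i$
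{\em isolated} if it is a primitive vector of $L^*$ and no nonzero $g_j$ with
$j\neq i$ is proportional to it.

\begin{theorem}\label{main}
If the Gale diagram of $\cA$ has no isolated vector, then every binomial in
the Graver basis of $I_\cA$ has degree at most $e-c+1$.
\end{theorem}

The theorem applies to all self-dual toric varieties (Corollary
\ref{cor-selfdual}), and it is sharp for every pair $e>c$ (Example
\ref{ex-sharp}).

In Section \ref{sec-cayley} we treat the second family, the Cayley
configurations of collinear sets, for which we obtain the bound $e$ (Theorem
\ref{thm-cayley}). This extends the bound for monomial curves (see \cite{DGS}
and \cite[Chapter 6]{St1}). For rational normal scrolls a finer bound is due
to Petrovi\'c \cite{Pe}. The proof turns a Graver element into a closed walk
without repetitions inside a zonotope. Walks of this kind were used by Pottier
\cite{Po}, and the rule for ordering collinear steps goes back to Lambert
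\cite{La}. What we add is that the walk fits into the interior of a zonotope
whose volume is exactly $e$.

In Section \ref{sec-lawrence} we specialize to Lawrence configurations and
find $c-1$ lattice points that the walk must miss. This also gives a sharp
bound for the Graver basis of an arbitrary integer matrix (Corollary
\ref{cor-matrix}).

Finally, in Section \ref{sec-gale} we deduce Theorem \ref{main} by averaging
over Lawrence configurations. The comparison of volumes that this requires
rests on a theorem of Halpern-Leistner \cite{HL}.

\section{Cayley configurations of collinear sets}\label{sec-cayley}

Let $A_1,\dots,A_r$ be finite nonempty subsets of a lattice, and let
$\varepsilon_1,\dots,\varepsilon_r$ be the standard basis of $\Z^r$. Their
{\em Cayley configuration} is
\[
\cA=\bigcup_{i=1}^r A_i\times\{\varepsilon_i\}.
\]
Our aim in this section is the following bound.

\begin{theorem}\label{thm-cayley}
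If each $A_i$ lies on a line, then every binomial in the Graver basis of
$I_\cA$ has degree at most $e$.
\end{theorem}

The lines may have different directions. Translating $A_i$ does not change
$I_\cA$, so we assume that $A_i$ lies on a segment $[0,s_i]$ and contains both
end points. We identify the lattice generated by $\bigcup A_i$ with $\Z^m$.
Then $\cA$ generates $\Z^m\times\Z^r$. Put $Z=\sum_i[0,s_i]\subset\R^m$.

By \cite{Sh}, the zonotope $Z$ is tiled by lattice translates of the
parallelepipeds $\sum_{j\in J}[0,s_j]$, one for each basis $s_J$ of $\R^m$
chosen from the $s_j$. In particular $\vol Z=\sum_{|J|=m}|\det s_J|$.

\begin{lemma}\label{lem-count}
We have $e=\vol Z$, and the interior of any translate of $Z$ contains at most
$\vol Z$ points of $\Z^m$.
\end{lemma}

\begin{proof}
The normalized volume $e$ is the integral of $\exp(-\sum\lambda_i)$ over the
cone spanned by $\cA$, where $\lambda_1,\dots,\lambda_r$ are the last $r$
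coordinates. The slice of this cone over $\lambda$ is
$\sum_i[0,\lambda_is_i]$. It has volume
$\sum_J|\det s_J|\prod_{j\in J}\lambda_j$, and integration gives $e=\vol Z$.

A generic translate of a lattice parallelepiped has no lattice point on its
boundary and contains as many lattice points as its volume. By the tiling, a
generic translate of $Z$ contains exactly $\vol Z$ lattice points. The second
claim follows because interior points remain interior under a small
translation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-cayley}]
Consider a binomial of degree $D$ in the Graver basis. For each $i$, its two
monomials give disjoint multisets of the same size in $A_i$. We write their
elements as multiples of $s_i$, with rational coefficients
\[
0\le u_1\le u_2\le\dots\le1\qquad\text{and}\qquad
0\le v_1\le v_2\le\dots\le1.
\]
We call the nonzero numbers $\delta_h=u_h-v_h$ the {\em steps} of block $i$,
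and we denote their sum by $\sigma_i$. There are $D$ steps in all, and
$\sum_i\sigma_is_i=0$. No nonempty proper subfamily of the $D$ vectors
$\delta_hs_i$ has sum zero, since it would give a binomial in $I_\cA$ whose
terms properly divide those of the given one.

Fix a block. Let $p$ be its largest positive step and $-q$ its smallest
negative step, where $p=0$ or $q=0$ if there is no such step. If $\delta_h>0$
and $\delta_l<0$, then either $v_h<u_h\le u_l<v_l$ or $u_l<v_l\le v_h<u_h$.
Hence
\begin{equation}\label{eq-pq}
p+q\le1.
\end{equation}

We now schedule the steps in the time interval $[0,1]$. Choose
$\theta_1,\dots,\theta_r>0$, smaller than the absolute value of every step,
such that $1,\theta_1,\dots,\theta_r$ are linearly independent over $\Q$.
Consider a block $i$ that has steps, and suppose that $\sigma_i\ge0$. Put
\[
\varphi_i=\theta_i+y_i-t\sigma_i,
\]
where $t$ is the time and $y_i$ is the sum of the steps of block $i$ taken so
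far.

At time $0$ we repeat the following. If $\varphi_i<0$, take a positive step.
One is available, because the unused steps have sum $\sigma_i-y_i>0$. If
$\varphi_i>0$, take a negative step, or stop if none is left. As $\theta_i$ is
irrational, $\varphi_i$ is never zero during this phase, and it stays in the
open interval $(-q,p)$.

Then we let the time run, and we take a positive step whenever $\varphi_i$
reaches $0$. This cannot happen at $t=1$. If it happens at $t<1$, then
$y_i<\sigma_i$, so a step is available. Between these moments we have
$0<\varphi_i<p$. At $t=1$ the positive number $\varphi_i$ equals $\theta_i$
minus the sum of the unused steps, which are all positive. By the choice of
$\theta_i$, every step has been used.

If $\sigma_i<0$, we apply this rule to the negatives of the steps. If block
$i$ has no steps, then $y_i=\sigma_i=0$. In all cases \eqref{eq-pq} shows that
$y_i-t\sigma_i$ lies in a fixed open interval of length one, except possibly
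at the positive times at which block $i$ takes a step. Different blocks never
take steps at the same positive time, by the independence of the $\theta_i$.

Order all $D$ steps by running the initial phases one after another and
listing the other steps by time. Let $z_h\in\Z^m$ be the sum of the first $h$
vectors in this order. Take $t=0$ during the initial phases, and otherwise
take $t$ shortly after the $h$-th step. Since $\sum\sigma_is_i=0$, we get
\[
z_h=\sum_i y_is_i=\sum_i(y_i-t\sigma_i)s_i.
\]
The $s_i$ span $\R^m$, so all $z_h$ lie in the interior of one translate of
$Z$. The points $z_0,\dots,z_{D-1}$ are distinct, because no nonempty proper
subfamily has sum zero. Lemma \ref{lem-count} gives $D\le e$.
\end{proof}

\begin{example}\label{ex-curve}
Let $e>c\ge2$, $r=1$ and $A_1=\{0,1,\dots,c,e\}$. This monomial curve has
degree $e$ and codimension $c$. The relation among $0$, $1$ and $e$ gives a
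Graver element of degree $e$. So Theorem \ref{thm-cayley} is sharp. The
example also shows that Theorem \ref{main}, as a statement about Graver bases,
is false without its hypothesis.
\end{example}

\section{Lawrence configurations}\label{sec-lawrence}

The Cayley configuration of two-element sets $A_j=\{0,s_j\}$ is called a {\em
Lawrence configuration}. Its relations correspond to the relations
$\sum u_js_j=0$, Graver elements correspond to Graver elements, and the
binomial attached to $u$ has degree $\|u\|_1$. Thus, by Lemma \ref{lem-count},
the next result is Theorem \ref{main} for Lawrence configurations.

\begin{theorem}\label{thm-lawrence}
Let $s_1,\dots,s_r$ be nonzero vectors that generate $\Z^m$, let $c=r-m$, and
let $Z=\sum_j[0,s_j]$. Then every Graver element $u$ of the lattice $K$ of
relations among the $s_j$ satisfies
\[
\|u\|_1\le\vol Z-c+1.
\]
\end{theorem}

\begin{proof}
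We use induction on $r$. For $c=1$ the claim is a case of Theorem
\ref{thm-cayley}, so let $c\ge2$. Changing the signs of some $s_j$, we may
assume that $u\ge0$. Put $D=\|u\|_1$. For $J\subset\{1,\dots,r\}$ we write
$\one_J$ for the indicator vector of $J$.

\smallskip
{\em Step 1.} Suppose that $u_j=0$ for some $j$. Delete $s_j$, and measure
volume with respect to the lattice generated by the remaining vectors. If its
rank is $m-1$, then neither $c$ nor the volume changes. Otherwise $c$ drops by
one. The volume then drops by at least one, because the nonzero vector $s_j$
belongs to a basis. In both cases induction applies. From now on we assume
that all $u_j$ are positive.

\smallskip
{\em Step 2.} The cone $K_\R\cap\R^r_{\ge0}$ is pointed of dimension $c$, so
it has at least $c$ facets. Choose $c$ of them, and let $J_h$ be the set of
coordinates that vanish on the $h$-th one. The coordinates in $J_h$ have the
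same kernel in $K_\R$ and are positive on $u$. Therefore the sets $J_h$ are
pairwise disjoint, and
\begin{equation}\label{eq-prop}
\text{on $K_\R$, the coordinates in $J_h$ are positive multiples of one
another.}
\end{equation}
Put $b_h=\sum_{j\in J_h}s_j$. Since $u$ is a Graver element, no sum of at
least one and fewer than $c$ of the $b_h$ is zero.

Take a point in the relative interior of the $h$-th facet and subtract a small
multiple of $u$. We obtain $x\in K_\R$ that is negative on $J_h$ and positive
elsewhere. For small $\epsilon>0$ all coordinates of $\one_{J_h}+\epsilon x$
lie in $(0,1)$. Hence $b_h$ lies in the interior of $Z$.

\smallskip
{\em Step 3.} Suppose that $b_h=b_l$ with $h\ne l$ and $|J_h|\ge|J_l|$. Then
$\rho=\one_{J_h}-\one_{J_l}$ lies in $K$. By \eqref{eq-prop}, every element of
$K$ is constant on $J_h$ and on $J_l$. Let $\alpha$ and $\beta$ be the values
of $u$ on $J_h$ and $J_l$. The relation $u'=u+\beta\rho$ is nonnegative,
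vanishes on $J_l$, and satisfies $\|u'\|_1\ge D$.

We claim that $u'$ is a Graver element. Let $w\in K$ with $0\le w\le u'$, let
$\gamma\le\alpha+\beta$ be its value on $J_h$, and put
$\mu=\max\{0,\gamma-\alpha\}$. Then $0\le w-\mu\rho\le u$, so $w-\mu\rho$ is
$0$ or $u$. Its value on $J_l$ is $\mu$. Thus $\mu=0$ and $w=0$, or
$\mu=\beta$ and $w=u'$. This proves the claim, and Step 1 applied to $u'$
finishes this case.

\smallskip
{\em Step 4.} We may now assume that the $b_h$ are distinct. We renumber them
so that
\begin{equation}\label{eq-order}
b_1+\dots+b_l\ne b_h\qquad\text{for all }0\le l<h\le c.
\end{equation}
For $l\le1$ this holds in any order. Suppose that $b_1,\dots,b_{l-1}$ have
been chosen, with $l\ge2$, and let $b\neq0$ be their sum. Choose $b_l$ among
the remaining vectors so that the scalar product $\langle b,b_l\rangle$ is
maximal. Then $\langle b,b+b_l\rangle>\langle b,b_h\rangle$ for all remaining
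$b_h$, as required.

Renumber the $s_j$ so that the indices in $J_1$ come first, then those in
$J_2$, and so on. Choose generic small numbers
$0<\epsilon_1<\dots<\epsilon_r$, and for $0\le t\le1$ put
\[
w_j(t)=\lceil(t-\epsilon_j)u_j\rceil,\qquad z(t)=\sum_jw_j(t)s_j.
\]
The vector $w(t)$ increases from $0$ to $u$ in $D$ jumps, each of which raises
one coordinate by one. The first $r$ jumps raise the coordinates $1,\dots,r$
in this order. Put $\tau=-\sum_j\epsilon_ju_js_j$. Since $\sum u_js_j=0$, we
have
\[
z(t)=\tau+\sum_j\bigl(w_j(t)-(t-\epsilon_j)u_j\bigr)s_j.
\]
Between the jumps all coefficients on the right lie in $(0,1)$. So the $D$
values $w\ne u$ of $w(t)$ give lattice points in the interior of $Z+\tau$.
They are distinct because $u$ is a Graver element. As $\tau$ is small, Step 2
shows that $b_2,\dots,b_c$ also lie in the interior of $Z+\tau$.

\smallskip
{\em Step 5.} We show that no $b_h$ with $h\ge2$ is among these $D$ points.
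Otherwise $w-\one_{J_h}\in K$ for some value $w\neq u$ of $w(t)$. By
\eqref{eq-prop}, either $w\ge\one_{J_h}$ or $w$ vanishes on $J_h$.

In the first case $w-\one_{J_h}$ lies between $0$ and $u$ and differs from
$u$, so $w=\one_{J_h}$. This is impossible, since the coordinates in $J_1$ are
raised before those in $J_h$.

In the second case $w$ is the indicator vector of an initial segment of
$J_1\cup\dots\cup J_{h-1}$. By \eqref{eq-prop} applied to $w-\one_{J_h}$, this
segment is $J_1\cup\dots\cup J_l$ for some $0\le l<h$. This contradicts
\eqref{eq-order}.

We have found $D+c-1$ lattice points in the interior of $Z+\tau$, and Lemma
\ref{lem-count} completes the proof.
\end{proof}

In terms of matrices the theorem reads as follows.

\begin{corollary}\label{cor-matrix}
Let $B$ be an integer $m\times r$ matrix of rank $m$ with no zero column. Let
$\Sigma$ be the sum of the absolute values of its maximal minors, and let
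$\gamma$ be their greatest common divisor. Then every Graver element $u$ of
$\ker B\cap\Z^r$ satisfies
\[
\|u\|_1\le\Sigma/\gamma-(r-m)+1.
\]
\end{corollary}

\begin{proof}
The columns of $B$ generate a sublattice of index $\gamma$ in $\Z^m$. Apply
Theorem \ref{thm-lawrence} in this lattice.
\end{proof}

\begin{example}\label{ex-sharp}
Let $e>c\ge1$. Take $m=1$, $s_1=e-c$ and $s_2=\dots=s_{c+1}=1$. The Lawrence
configuration has degree $e$ and codimension $c$, and $(1,c-e,0,\dots,0)$ is a
Graver element of norm $e-c+1$. The Graver basis of a Lawrence ideal is a
minimal generating set \cite[Theorem 7.1]{St1}. Hence the bound $e-c+1$ is
attained by a minimal generator.
\end{example}

\section{Gale diagrams without isolated vectors}\label{sec-gale}

We return to a general configuration $\cA$. We use two standard facts on Gale
duality (cf.\ \cite[Chapters 4 and 5]{DRS}). First, for any finite family of
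generators of a lattice, each maximal minor equals the complementary maximal
minor of the Gale diagram, up to sign. Second, for generic $w\in L^*_\R$, the
complements of the bases $g_I$ with $w\in\cone(g_I)$ form a triangulation of
$\cA$. Together they give
\begin{equation}\label{eq-degree}
e=\sum_{|I|=c,\ w\in\cone(g_I)}|\det g_I|.
\end{equation}

We need to compare $e$ with the sum over all bases.

\begin{proposition}\label{prop-half}
For every $\cA$ we have
\[
\sum_{|I|=c}|\det g_I|\le2^ce.
\]
\end{proposition}

For $c=2$ this follows from work of Nilsson and Passare \cite{NP}. The idea of
using the characters in half of a zonotope is taken from \v Spenko and Van den
Bergh \cite{SV} and from Halpern-Leistner and Sam \cite{HLS}.

We state the case of the main theorem of \cite{HL} that we use. Let a torus
$T$ act linearly on $V=\C^N$, and let $U$ be the semistable locus for a
character of $T$. The Kempf-Ness strata of $V\setminus U$ come with finitely
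many one-parameter subgroups $\lambda$. Each stratum is open in the subspace
on which $\lambda$ has nonnegative weights. Let $\eta_\lambda$ be the sum of
the absolute values of the negative weights of $\lambda$ on $V$, and choose
integers $n_\lambda$. Let $\mathcal G\subset D^b([V/T])$ be the full
triangulated subcategory of complexes whose restriction to the $\lambda$-fixed
locus of each stratum has $\lambda$-weights in
$[n_\lambda,n_\lambda+\eta_\lambda)$. Then restriction is an equivalence
$\mathcal G\to D^b([U/T])$.

\begin{proof}[Proof of Proposition \ref{prop-half}]
Let $T$ be the complex torus with character lattice $L^*$, acting on $V=\C^N$
with weights $g_1,\dots,g_N$. Its one-parameter subgroups are the elements of
$L$. For a generic character $w$, the semistable locus is
\[
U=\{x\in V : w\in\cone(g_i : x_i\ne0)\}.
\]
Put $Y=\frac12\sum_i[0,g_i]$, so that $\vol Y=2^{-c}\sum_I|\det g_I|$. We show
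that
\[
\vol Y\le\rank K_0([U/T])\le e.
\]

Averaging over translations, we find a translate of $Y$ whose interior
contains a set $\Gamma$ of at least $\vol Y$ points of $L^*$. Since
$\sum g_i=0$, every nonzero $\lambda\in L$ satisfies
$\eta_\lambda=\frac12\|\lambda\|_1$. This is the width of $Y$ in the direction
$\lambda$. So the integers $n_\lambda$ can be chosen such that all the line
bundles $\mathcal O_V\otimes\chi$ with $\chi\in\Gamma$ lie in $\mathcal G$.
Their classes are linearly independent in $K_0([V/T])=\Z[L^*]$, and hence in
$K_0(\mathcal G)\cong K_0([U/T])$. This proves the first inequality.

For the second, choose a generic vector $\xi\in\R^N_{>0}$. For $x\in U$,
minimize $\langle\xi,y\rangle$ over all $y\ge0$ with $\sum y_ig_i=w$ whose
support is contained in that of $x$. There is a unique optimal $y$, and its
support is a basis $I$ with $w\in\cone(g_I)$. For such a basis write
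$g_j=\sum_{i\in I}\gamma_{ji}g_i$, and let $P_I$ be the set of $j\notin I$
with $\xi_j>\sum_{i\in I}\gamma_{ji}\xi_i$. By the optimality criterion of
linear programming, $I$ is optimal for $x$ exactly when the support of $x$
lies between $I$ and $I\cup P_I$. Thus $U$ is the disjoint union of the sets
\[
U_I=(\C^*)^I\times\C^{P_I}\times\{0\}.
\]

The optimal value can only increase when the support shrinks. So ordering the
$U_I$ by this value gives a filtration of $U$ by closed $T$-stable subsets.
The group $K_0([U_I/T])$ is the representation ring of the kernel of
$T\to(\C^*)^I$, a finite abelian group of order $|\det g_I|$. The localization
sequence and \eqref{eq-degree} now give $\rank K_0([U/T])\le e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a primitive vector on each line of $L^*_\R$ that contains a nonzero
$g_i$, and call these vectors $p_1,\dots,p_n$. They generate $L^*$. Write each
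nonzero $g_i$ on the $j$-th line as $\mu_ip_j$, and let $M_j$ be the sum of
the corresponding $|\mu_i|$. The hypothesis says that $M_j\ge2$ for all $j$.
For $\ell\in L$ we have
\begin{equation}\label{eq-lines}
\|\ell\|_1=\sum_jM_j|p_j(\ell)|,\qquad
\sum_{|I|=c}|\det g_I|=\sum_{|J|=c}|\det p_J|\prod_{j\in J}M_j.
\end{equation}

For each $j$ choose $\kappa_j\in\{\lfloor M_j/2\rfloor,\lceil M_j/2\rceil\}$.
Then $\kappa_j\ge1$. Put $r=\sum\kappa_j$, and embed $L$ in $\Z^r$ by listing
each $p_j$ exactly $\kappa_j$ times. Since the $p_j$ generate $L^*$, the
quotient $\Z^r/L$ is free. Let $s_1,\dots,s_r$ be the images of the unit
vectors in it. Their lattice of relations is $L$.

We check that the $s_h$ are nonzero. Otherwise there are $m\in L$ and an index
$j$ such that $\kappa_j=|p_j(m)|=1$ and all the other $p_l$ vanish on $m$. In
the original embedding $L\subset\Z^N$ we then have $\|m\|_1=M_j\le3$. The
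coordinates of $m$ sum to zero, so $\|m\|_1=2$. This means that two elements
of $\cA$ coincide, which we have excluded.

In both embeddings, the coordinates of $m\in L$ lie between those of $0$ and
$\ell$ if and only if each $p_j(m)$ lies between $0$ and $p_j(\ell)$. So the
two embeddings have the same Graver elements. Let $\ell$ be one of them. We
apply Theorem \ref{thm-lawrence}, computing the volume of the zonotope by
complementary minors, and obtain
\[
\sum_j\kappa_j|p_j(\ell)|+c-1\le\sum_{|J|=c}|\det p_J|\prod_{j\in J}\kappa_j.
\]

Both sides are affine in each $\kappa_j$ separately. Averaging over all
choices of the $\kappa_j$ therefore replaces each $\kappa_j$ by $M_j/2$. Using
\eqref{eq-lines} and Proposition \ref{prop-half}, we conclude that
\[
\tfrac12\|\ell\|_1+c-1\le2^{-c}\sum_{|I|=c}|\det g_I|\le e.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor-selfdual}
Let $X_\cA$ be a complex projective toric variety that is projectively
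equivalent to its dual variety. Then every reduced Gr\"obner basis of $I_\cA$
consists of binomials of degree at most $e-c+1$. In particular, Conjecture
\ref{conj} holds for $X_\cA$.
\end{corollary}

\begin{proof}
The dual of a cone is degenerate, so $X_\cA$ is not a cone. Bourel,
Dickenstein and Rittatore \cite{BDR} have shown that in this case $X_\cA$ is
self-dual if and only if the Gale vectors on each line through the origin sum
to zero. So no Gale vector is isolated, and Theorem \ref{main} applies.
\end{proof}

\begin{remark}
In the self-dual case all $M_j$ are even, and \eqref{eq-degree} shows directly
that equality holds in Proposition \ref{prop-half}. Thus Corollary
\ref{cor-selfdual} does not depend on \cite{HL}.
\end{remark}

The hypothesis of Theorem \ref{main} is a real restriction, since a typical
Gale diagram has isolated vectors. For such a vector the averaging would
require $\kappa_j=0$, and then $\ell$ need not remain a Graver element. By
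Example \ref{ex-curve}, a proof of the bound $e-c+1$ in the remaining cases
has to distinguish minimal generators from other elements of the Graver basis.

\end{document}
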